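\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp threshold for the fractional BBM flow]{The sharp threshold for the transport of Gaussian measures under the fractional BBM flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_s$ be the Gaussian measure with Cameron--Martin space $H^{s+\beta/2}(\T)$. For $s\geq0$ we prove that $\gamma_s$ is quasi-invariant under the periodic fractional Benjamin--Bona--Mahony (BBM) equation with dispersion $\beta>1$ if and only if $s=0$ or $s>2-\frac32\beta$. In these cases the solutions are almost surely global and the density is given by the Jacobi formula. In the other cases, the endpoint included, the transported measures at different times are mutually singular. The dichotomy extends to negative $s$: for the classical BBM equation, quasi-invariance holds whenever the nonlinearity can be defined. For $\beta=1$ we prove singularity for $0<s\leq\frac12$, as conjectured by Forlano.
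\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
A measure is quasi-invariant under a flow if its image at each time is equivalent to it. For Gaussian measures and Hamiltonian PDEs, the study of this property began with Tzvetkov's work \cite{sigma} on the fractional BBM equation. Most later results give sufficient conditions. The first transition from quasi-invariance to singularity was found by Coe and Tolomeo \cite{CT} for the Szeg\H o equation; see \cite{Coe,NT} for more recent singularity results. Here we locate the transition for the equation of \cite{sigma}.

Let $\T=\R/2\pi\Z$ and, for $r>0$, let $\|u\|_{H^r}^2=\sum_n(1+|n|^{2r})|\hat u(n)|^2$. Given $\beta\geq1$ and $s\in\R$, we set
\[
\sigma:=s+\tfrac\beta2,\qquad \alpha:=\sigma-\tfrac12,\qquad\kappa:=\beta-1,\qquad w_n:=1+|n|^{2\sigma}.
\]
As in \cite{GLT}, $\gamma_s$ is the law of
\[
\sum_{n\in\Z}\frac{g_n}{w_n^{1/2}}\,e^{inx},
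\]
where $g_0$ is a real standard Gaussian variable, the $g_n$, $n>0$, are complex standard Gaussian variables, all of these are independent, and $g_{-n}=\overline{g_n}$. Typical samples have H\"older regularity just below $\alpha$.

\subsection{The BBM equation}
We consider real solutions of
\begin{equation}\label{bbm}
\partial_tu+\partial_t|D_x|^\beta u+\partial_xu+\partial_x(u^2)=0.
\end{equation}
Equivalently, $\partial_tu=-L(u+u^2)$, where $L$ is the multiplier with symbol $i\omega(n)$ and $\omega(n):=n/(1+|n|^\beta)$. The $H^{\beta/2}$ norm is formally conserved. Throughout we assume
\begin{equation}\label{H}
\sigma>\max\Big(\frac14,\frac{5-2\beta}6\Big).
\end{equation}
This allows every $s\geq0$ if $\beta>1$, and every $s>0$ if $\beta=1$. The condition $\sigma>\frac14$ is unavoidable, since otherwise the nonconstant Fourier coefficients of $u^2$ have infinite variance \cite{F1,LLOT}.

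Under \eqref{H}, $\gamma_s$-almost every $u$ gives rise to a solution $\Phi_tu$ on a maximal open interval $I(u)\ni0$ (Section~\ref{sec:lwp}). The transported measure is
\[
\gamma_s^t(A):=\gamma_s\big(\{u:\ t\in I(u),\ \Phi_tu\in A\}\big).
\]
We write $P_N$ for the projection on the frequencies $|n|\leq N$, and $\Phi^N_t$ for the flow of
\begin{equation}\label{bbmN}
\partial_tu=-LP_N\big(u+(P_Nu)^2\big).
\end{equation}

\subsection{Quasi-invariance of $\gamma_s$}
Quasi-invariance was proved in \cite{sigma} for $\beta>\frac43$ and integers $s\geq\frac\beta2$; for $\beta>2$ it is related to Ramer's theorem \cite{Ramer}. Genovese, Luc\`a and Tzvetkov \cite{GLT} proved it for $1<\beta\leq2$ and
\[
s>\max\Big(\frac\beta2,\frac{3-\beta}2\Big),
\]
and identified the density for $s>\frac32$. They also showed that $\gamma_0$ is invariant. Merino \cite{Mer} gave quantitative bounds under the same restriction on $s$. Our first result is the following.

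\begin{theorem}\label{th:qi}
Let $\beta>1$ and $\sigma>\frac14$. Assume that $s=0$ or $s>2-\frac32\beta$. Then $I(u)=\R$ for $\gamma_s$-almost every $u$, and $\gamma_s$ is quasi-invariant. More precisely, for all $t\in\R$ we have $\gamma_s(\Phi_t(A))=\int_Af_s(t,u)\,\gamma_s(du)$, where
\begin{equation}\label{jacobi}
f_s(t,u)=\lim_{N\to\infty}\exp\Big(\frac12\|P_Nu\|^2_{H^\sigma}-\frac12\|P_N\Phi_t^Nu\|_{H^\sigma}^2\Big).
\end{equation}
The limit exists in $L^1(\gamma_s)$ and is almost surely positive. If $s>\frac12$, it also exists in $L^q(1_{\{\|u\|_{H^{\beta/2}}\leq R\}}\gamma_s)$ for all $q<\infty$ and $R>0$.
\end{theorem}

The hypotheses imply \eqref{H}. The restriction $s>\frac12$ in the last assertion is precisely the condition for the energy to be almost surely finite.

For $\beta\geq\frac74$ the theorem covers all $\sigma>\frac14$, including data that are only distributions. When $\beta=2$, almost sure global existence in this range is a recent theorem of Forlano \cite{F3}, who asked whether quasi-invariance holds for all $\sigma>\frac14$. Theorem~\ref{th:qi} answers this question. (For $\sigma>\frac14$, replacing $w_n$ by $\langle n\rangle^{2\sigma}$ gives an equivalent measure, by Kakutani's theorem. The constant in front of the nonlinearity plays no role in our proofs.)

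\subsection{Singularity of the transported measures}
In the complementary range, the time can be recovered from the solution at that single time.

\begin{theorem}\label{th:sing}
Let $\beta>1$ and assume \eqref{H}. Let $s\neq0$ and $s\leq2-\frac32\beta$. There is a Borel map $\mathfrak t:\mathcal D'(\T)\to[-\infty,\infty]$ such that, for $\gamma_s$-almost every $u$,
\[
\mathfrak t(\Phi_tu)=t\qquad\text{for all }t\in I(u).
\]
In particular the measures $\gamma_s^t$, $t\in\R$, are pairwise mutually singular, and $\gamma_s^t\perp\gamma_s$ for every $t\neq0$.
\end{theorem}

\begin{corollary}
Let $\beta>1$ and $s\geq0$. Then $\gamma_s$ is quasi-invariant if and only if $s=0$ or $s>2-\frac32\beta$.
\end{corollary}

Thus all the measures $\gamma_s$, $s\geq0$, are quasi-invariant when $\beta>\frac43$. When $1<\beta\leq\frac43$, the invariant measure $\gamma_0$ is isolated among the quasi-invariant ones.

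\subsection{The Benjamin--Ono--BBM equation}
For $\beta=1$, quasi-invariance was proved for $s>1$ in \cite{GLT2}, and for $s>\frac12$ and mean-zero data by Forlano \cite{F2}. He conjectured singularity for $0<s\leq\frac12$.

\begin{theorem}\label{th:bo}
Let $\beta=1$ and $0<s\leq\frac12$. Then $\gamma_s^t\perp\gamma_s$ for every $t\neq0$. For the mean-zero version of $\gamma_s$, the same holds for all $t$ outside a countable set.
\end{theorem}

We leave two questions open. We do not know whether the solutions in Theorems~\ref{th:sing} and~\ref{th:bo} are almost surely global; quasi-invariance fails either way. Also, we do not construct a flow when $\beta<\frac74$ and $\frac14<\sigma\leq\frac{5-2\beta}6$. For $\beta>1$ this range contains only negative values of $s$.

\subsection{Comments on the method}
The time derivative of $\frac12\|u\|_{H^\sigma}^2$ is a cubic form. The threshold $s>2-\frac32\beta$, that is $\sigma>2-\beta$, is the condition for this form to have finite variance. This agrees with the heuristic criterion of \cite{CT}, which was computed for $\beta=1$ in \cite{F2}.

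To prove Theorem~\ref{th:qi} we cannot cut off the energy, which may be infinite, and we do not use the exponential weight of \cite{GLT}. We compare $\gamma_s$ with a Gaussian measure which agrees with it at frequencies above $K$ and is a rescaled copy of the invariant measure $\gamma_0$ below $K$. Its quadratic form is the modified energy of the $I$-method \cite{CKSTT}, which was applied to BBM with random data in \cite{F1,F3}. The differential inequality of \cite{sigma} shows that this measure is almost invariant, even for events so rare that the cost of the comparison is negligible. Global existence then follows from the quantitative quasi-invariance. This last idea extends Bourgain's argument \cite{B94} and appears in \cite{FT,Kn}.

The singularity proof in \cite{CT} uses a quadratic quantity and excludes countably many times. We use instead a cubic statistic at frequency $N$, whose drift is linear in $t$. Freezing the low frequencies gives an exact formula for its evolution, with an error term of Constantin--E--Titi type \cite{CET}. At the endpoint the drift and the fluctuations have the same size, and we separate them by averaging over scales.

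\subsection{Organisation of the paper}
Section~\ref{sec:lwp} contains the local theory and Section~\ref{sec:energy} the energy estimate. Theorem~\ref{th:qi} is proved in Sections~\ref{sec:qi} and~\ref{sec:dens}, Theorem~\ref{th:sing} in Section~\ref{sec:sing}, and Theorem~\ref{th:bo} in Section~\ref{sec:bo}.

\subsection{Notations}
We write $\gamma=\gamma_s$, and $\E$ for the expectation under $\gamma$. Integrals on $\T$ are normalised. Constants may depend on $\beta$ and $s$, but never on $N$ or $K$. We set $\Pi:=1-P_0$, and denote by $E_N$ the space of real trigonometric polynomials of degree at most $N$.

Fix an even smooth function $\chi_0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $M$ let $S_M:=\chi_0(D_x/M)$ and $\Delta_M:=S_M-S_{M/2}$, with $\Delta_1:=S_1$. The space $C^r$ is the closure of the trigonometric polynomials under the norm $\sup_MM^r\|\Delta_Mf\|_{L^\infty}$. Recall (see \cite{BCD}) that $C^r$ is an algebra for $r>0$, that $C^a\cdot C^r\subset C^a$ for $r>|a|$, and that $L:C^r\to C^{r+\kappa}$ is bounded. We also use hypercontractivity: $\|X\|_{L^p}\leq p^{k/2}\|X\|_{L^2}$ for $p\geq2$ and Gaussian polynomials $X$ of degree $k$.

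\section{Local well-posedness in H\"older spaces}\label{sec:lwp}

We use the first order expansion of \cite{DPD}, as was done for $\beta=2$ in \cite{F1}. Fix $\e>0$, sufficiently small in terms of $\beta$ and $s$, and set
\[
a:=\alpha-\e,\qquad b:=\min(a,2a),\qquad \rho:=\begin{cases}b+\kappa-\e&\text{if }\beta>1,\\ a&\text{if }\beta=1.\end{cases}
\]
Condition \eqref{H} reads $\alpha>\max(-\frac14,-\frac\kappa3)$. We may therefore assume that $a>0$ if $\alpha>0$, and that $\rho>|a|$ if $\beta>1$.

Let $\mathcal X$ be the set of $z\in C^a$ such that $P_Nz\to z$ in $C^a$ and $\Pi(P_Nz)^2$ converges in $C^b$. We call the limit $\wick{z^2}$, and we set $\mathcal M(z):=\|z\|_{C^a}+\|\wick{z^2}\|_{C^b}$. If $a>0$, then $\wick{z^2}=\Pi z^2$. Since $L=L\Pi$, no renormalisation of the equation is involved.

\begin{lemma}\label{lem:data}
We have $\gamma(\mathcal X)=1$ and $\sup_N\|\mathcal M(P_Nz)\|_{L^p(\gamma)}\lesssim p$ for $p\geq2$.
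\end{lemma}

\begin{proof}
Let $X$ be a stationary random distribution, of degree at most two in the $g_n$, such that $\E|\hat X(n)|^2\leq A^2\langle n\rangle^{-1-2r}$. Hypercontractivity and Sobolev embedding give $\|X\|_{L^p(\gamma;C^{r'})}\lesssim pA$ for $r'<r$. This applies to $P_Nz$ with $r=\alpha$, which suffices when $\alpha>0$. When $-\frac14<\alpha\leq0$ it also applies to $X=\Pi(P_Nz)^2$, because
\[
\E|\hat X(n)|^2\leq2\sum_{n_1+n_2=n}\frac1{w_{n_1}w_{n_2}}\lesssim\langle n\rangle^{-1-4\alpha+\e}.
\]
For the difference between the levels $N$ and $N'>N$, the sums are restricted to $\max_j|n_j|>N$. Lowering $r$ slightly, we gain a factor $N^{-c}$. The Borel--Cantelli lemma, with $p$ large, gives almost sure convergence.
\end{proof}

For $z\in\mathcal X$ consider the equation
\begin{equation}\label{veq}
\partial_tv=-L\big(z+v+\wick{z^2}+2zv+v^2\big),\qquad v(0)=0.
\end{equation}
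Its right-hand side is a continuous quadratic polynomial map of $C^\rho$ into itself. Hence there is a unique solution on a maximal open interval $I(z)$, and $\|v(t)\|_{C^\rho}\to\infty$ at any finite endpoint. We define $\Phi_tz:=z+v(t)$. The solution depends continuously on $(z,\wick{z^2})$, so all these objects are Borel. For $\beta=1$, equation \eqref{bbm} is simply an ODE in $C^a$, and $\Phi_t$ is its local flow.

Equation \eqref{bbmN} leaves the modes $|n|>N$ fixed and conserves $\|P_Nu\|_{H^{\beta/2}}$. Hence $\Phi_t^N$ is globally defined.

\begin{lemma}\label{lem:approx}
Let $\beta>1$. Then $\Phi_t$ is a local flow on $\mathcal X$. For $z\in\mathcal X$, the functions $v^N(t):=\Phi_t^Nz-z$ converge to $v(t)$ in $C^\rho$, uniformly on compact subsets of $I(z)$. Moreover
\begin{equation}\label{vN}
\sup_{|t|\leq T}\|v^N(t)\|_{C^\rho}\lesssim\int_{-T}^T\mathcal M(P_N\Phi^N_\tau z)\,d\tau.
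\end{equation}
\end{lemma}

\begin{proof}
We have $\|(1-P_N)f\|_{C^{r'}}\lesssim N^{r'-r}\log(2N)\|f\|_{C^r}$ for $r'<r$. Taking $r=\rho$ and $|a|<r'<\rho$, we see that $z+v\in\mathcal X$ for all $v\in C^\rho$, with
\[
\wick{(z+v)^2}=\wick{z^2}+\Pi(2zv+v^2).
\]
The flow property now follows from uniqueness.

The same bound shows that $LP_N\to L$ in the norm of operators from $C^b$ to $C^\rho$. This gives \eqref{vN}. Finally, $v^N$ solves \eqref{veq} with $(L,z,\wick{z^2})$ replaced by $(LP_N,P_Nz,\Pi(P_Nz)^2)$. These vector fields converge, and are uniformly Lipschitz, on bounded subsets of $C^\rho$. Gronwall's lemma concludes the proof.
\end{proof}

\section{Modified energy estimates}\label{sec:energy}

In this section $\beta>1$ and $\sigma>\max(\frac14,2-\beta)$. For real $K\geq1$ define
\[
m(x):=\frac{1+|x|^{2\sigma}}{1+|x|^\beta},\qquad m_K(x):=m(\max(|x|,K)),\qquad W_n:=(1+|n|^\beta)\,m_K(n).
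\]
Then $m_K(x)\simeq\max(|x|,K)^{2s}$ and $|(xm_K(x))'|\lesssim m_K(x)$. Let $\nu=\nu_{K,N}$ be the Gaussian measure on $E_N$ with density proportional to $\exp(-\frac12\sum_nW_n|\hat u(n)|^2)$. We have $W_n=w_n$ for $|n|\geq K$. Since $m(0)=m(1)$, the measure $\nu_{1,N}$ is the marginal of $\gamma$ on $E_N$, which we still denote by $\gamma$.

Along \eqref{bbmN}, symmetrisation gives
\begin{equation}\label{Q}
\frac{d}{dt}\,\frac12\sum_{|n|\leq N}W_n|\hat u(n)|^2=Q_{K,N}(u):=\frac i3\sum_{\substack{n_1+n_2+n_3=0\\|n_j|\leq N}}\Psi_K(n_1,n_2,n_3)\,\hat u(n_1)\hat u(n_2)\hat u(n_3),
\end{equation}
where $\Psi_K:=\sum_jn_jm_K(n_j)$. Note that $\Psi_K=0$ if some $n_j$ vanishes, and also if all $|n_j|\leq K$.

Hypercontractivity is too crude for our purposes. We need the following consequence of Lata\l a's theorem \cite{Lat}, which has a short direct proof.

\begin{lemma}\label{lem:cubic}
Let $X$ be a standard Gaussian vector in $\R^d$. Let $q$ be a symmetric trilinear form such that $\sum_iq(e_i,e_i,\cdot)=0$. Then for $p\geq2$
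\[
\|q(X,X,X)\|_{L^p}\lesssim p\,\|q\|_{HS}+p^{3/2}\|q\|_{op},
\]
where $\|q\|_{op}$ is the supremum of $|q|$ over triples of unit vectors.
\end{lemma}

\begin{proof}
We apply the Maurey--Pisier inequality $\|F\|_{L^p}\leq|\E F|+C\sqrt p\,\|\nabla F\|_{L^p}$ (see \cite{Pis}) to
\[
F_1=q(X,X,X),\qquad F_2=|q(X,X,\cdot)|,\qquad F_3=\|q(X,\cdot,\cdot)\|_{op}.
\]
We have $\E F_1=0$, $\E F_2^2=2\|q\|_{HS}^2$ and $\E F_3^2\leq\|q\|_{HS}^2$. Moreover $|\nabla F_1|=3F_2$, $|\nabla F_2|\leq2F_3$ and $|\nabla F_3|\leq\|q\|_{op}$. Combining the three resulting inequalities gives the claim.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $h:=\max(1,2s)$. There is $\eta>0$ such that, for all $N$, all $K\geq2$ and $p=K^{h+\eta}$,
\[
\|Q_{K,N}\|_{L^p(\nu_{K,N})}\lesssim pK^{-\eta}.
\]
Moreover $Q_N:=Q_{1,N}$ converges in $L^2(\gamma)$ to a limit $Q$.
\end{proposition}

\begin{proof}
Set $\varsigma:=\frac12\max(3-\beta,0)$ and $\zeta:=\beta+s-\varsigma-\frac12$. Then $\zeta>0$: it equals $\sigma+\beta-2$ for $\beta\leq3$, and $\sigma+\frac\kappa2$ for $\beta>3$.

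After a unitary change of variables, $Q_{K,N}$ is a form as in Lemma~\ref{lem:cubic}, with coefficients
\[
q=\tfrac i3\,\Psi_K\,(W_{n_1}W_{n_2}W_{n_3})^{-1/2}.
\]
Its traces vanish, because $n_1+n_2=0$ forces $n_3=0$.

By symmetry assume $|n_1|\geq|n_2|\geq|n_3|\geq1$. Let $\lambda\leq|n_1|<2\lambda$ and $\mu\leq|n_3|<2\mu$, with $\lambda,\mu$ dyadic. Only $\lambda>K/2$ contributes. The numbers $n_1$ and $-n_2$ have the same sign and comparable size, so the mean value theorem gives $|\Psi_K|\lesssim\mu\,(m_K(\lambda)+m_K(\mu))$. With $M:=\max(\mu,K)\in[K,2\lambda]$, it follows that
\[
|q|\lesssim d(\lambda,\mu):=\lambda^{-\beta}\mu^{1-\beta/2}\big(M^{-s}+M^s\lambda^{-2s}\big).
\]
We use $\mu^{(3-\beta)/2}\leq M^\varsigma$ and bound each power of $M$ by its values at the ends of $[K,2\lambda]$. This yields
\begin{align*}
(\lambda\mu)^{1/2}d(\lambda,\mu)&\lesssim\lambda^{\frac12-\beta}\big(K^{\varsigma-s}+\lambda^{\varsigma-s}+K^{\varsigma+s}\lambda^{-2s}\big)\\
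&=K^{-\zeta}\Big((K/\lambda)^{\beta-\frac12}+(K/\lambda)^\zeta+(K/\lambda)^{2\sigma-\frac12}\Big).
\end{align*}
The three exponents are positive.

The block $(\lambda,\mu)$ has $O(\lambda\mu)$ entries, so its Hilbert--Schmidt norm is $O((\lambda\mu)^{1/2}d)$. By the Cauchy--Schwarz inequality its operator norm is $O(\mu^{1/2}d)$. Summing over $\mu\leq\lambda$ and $\lambda>K/2$, we get
\[
\|q\|_{HS}\lesssim K^{-\zeta}\log(2K),\qquad\|q\|_{op}\lesssim K^{-\zeta-\frac12}\log(2K).
\]
Now $\zeta+\frac12>\frac12$. Also $\zeta+\frac12=s+\beta-\varsigma>s$, because $\beta>1$. Thus $\zeta+\frac12>\frac h2$, and the first claim follows from Lemma~\ref{lem:cubic} for small $\eta$. The second follows from the Hilbert--Schmidt bound with $K=1$, since the $Q_N$ are the partial sums of a Gaussian chaos of order three with square summable coefficients.
\end{proof}

\section{Quasi-invariant measures for the BBM equation}\label{sec:qi}

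In this section and the next we work under the assumptions of Theorem~\ref{th:qi}. The vector field of \eqref{bbmN} on $E_N$ has divergence $-i(1+2\hat u(0))\sum_{|n|\leq N}\omega(n)=0$. Hence $\Phi_t^N$ preserves the Lebesgue measure, and
\begin{equation}\label{fN}
\gamma(\Phi_t^NA)=\int_Af_N(t,u)\,\gamma(du),\qquad f_N(t,u):=\exp\Big(-\int_0^tQ_N(\Phi^N_\tau u)\,d\tau\Big).
\end{equation}
By \eqref{Q}, $f_N$ is the expression under the limit in \eqref{jacobi}. If $s=0$, then $Q_N=Q=0$, and the bound \eqref{qq} below is trivial. So in proving it we may use Section~\ref{sec:energy}.

\begin{lemma}\label{lem:almost}
Let $K\geq2$, $p=K^{h+\eta}$ and $\nu=\nu_{K,N}$. For every Borel set $A\subset E_N$,
\[
\nu(\Phi_t^NA)^{1/p}\leq\nu(A)^{1/p}+C|t|K^{-\eta}.
\]
\end{lemma}

\begin{proof}
We follow \cite{sigma}. We may assume that $A$ is bounded and has positive measure. Let $y(t)=\nu(\Phi_t^NA)$. Changing variables and using \eqref{Q}, we find $y'(t)=-\int_{\Phi_t^NA}Q_{K,N}\,d\nu$. By H\"older's inequality, $|(y^{1/p})'|\leq p^{-1}\|Q_{K,N}\|_{L^p(\nu)}$. It remains to apply Proposition~\ref{prop:energy}.
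\end{proof}

\begin{proposition}\label{prop:qq}
There is $\theta\in(0,1)$ such that, for all $T>0$, $|t|\leq T$, $N\in\mathbb N$ and Borel sets $A\subset C^a$,
\begin{equation}\label{qq}
\gamma(\Phi_t^NA)\leq C_T\exp\big(-|\log\gamma(A)|^\theta\big).
\end{equation}
\end{proposition}

\begin{proof}
We first take $A\subset E_N$. Let $r_n=W_n/w_n$. Then $r_n=1$ for $|n|\geq K$, and $r_n\simeq(K/\langle n\rangle)^{2s}$ otherwise. In this proof, sums and products run over $|n|\leq\min(K,N)$. For $K\geq2$,
\[
\sum r_n\lesssim K^h\log K,\qquad\sum r_n^{-1}\lesssim K^{1+2|s|},\qquad\sum|\log r_n|\lesssim K\log K.
\]
With $g_n=w_n^{1/2}\hat u(n)$ we have
\[
\frac{d\gamma}{d\nu}=\prod r_n^{-1/2}\,\exp\Big(\frac12\sum(r_n-1)|g_n|^2\Big).
\]
Since $\E e^{|g_n|^2/4}\leq2$, Jensen's inequality gives $\gamma(\sum r_n|g_n|^2>x\sum r_n)\leq2e^{-x/4}$. The same argument applies with $\gamma$ and $\nu$ exchanged. Hence, for $x\geq1$ and Borel $B\subset E_N$,
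\begin{align}
\gamma(B)&\leq2e^{-x/4}+\exp(CxK^h\log K)\,\nu(B),\label{c1}\\
\nu(B)&\leq2e^{-x/4}+\exp(CxK^{1+2|s|}\log K)\,\gamma(B).\label{c2}
\end{align}

The case $\gamma(A)=0$ is clear. Otherwise define $K$ by $\gamma(A)=\exp(-K^{C_1})$, where $C_1=h+\eta+2+2|s|$. By enlarging $C_T$, we may assume that $K$ is large in terms of $T$. Let $p=K^{h+\eta}$. Taking $x=16p$ in \eqref{c2} gives $\nu(A)\leq e^{-3p}$. Lemma~\ref{lem:almost} then gives $\nu(\Phi_t^NA)\leq e^{-2p}$. Finally, \eqref{c1} with $x=K^{\eta/2}$ gives
\[
\gamma(\Phi_t^NA)\leq2\exp(-K^{\eta/2}/4)+e^{-p}\leq\exp(-K^{\eta/3}).
\]
This is \eqref{qq}, with $\theta=\eta/(3C_1)$.

The set $\{f_N>\lambda\}$ depends only on $P_Nu$ and has measure at most $1/\lambda$. By what we just proved,
\begin{equation}\label{UI}
\int_{\{f_N>\lambda\}}f_N\,d\gamma\leq C_T\exp\big(-(\log\lambda)^\theta\big),\qquad\lambda\geq1.
\end{equation}
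For a general set $A$, we split the integral in \eqref{fN} at the level $\lambda=\gamma(A)^{-1/2}$. This gives \eqref{qq} with a smaller $\theta$.
\end{proof}

We shall use \eqref{qq} in the following form. Suppose that $\|X\|_{L^p(\gamma)}\leq p^{3/2}\Lambda$ for all $p\geq2$. Then $\gamma(|X|>\lambda\Lambda)\lesssim\exp(-c\lambda^{2/3})$. By \eqref{qq}, $X\circ\Phi_t^N$ also has stretched exponential tails, and so
\begin{equation}\label{transfer}
\sup_N\sup_{|t|\leq T}\E|X\circ\Phi_t^N|\lesssim_T\Lambda.
\end{equation}

\begin{proposition}\label{prop:global}
Almost surely $I(z)=\R$. The bounds \eqref{qq} and \eqref{transfer} also hold for $\Phi_t$.
\end{proposition}

\begin{proof}
By \eqref{vN}, \eqref{transfer} and Lemma~\ref{lem:data}, we have $\E\sup_{|t|\leq T}\|v^N(t)\|_{C^\rho}\lesssim_T1$. By Fatou's lemma, $\liminf_N\sup_{|t|\leq T}\|v^N(t)\|_{C^\rho}$ is almost surely finite. By Lemma~\ref{lem:approx}, $v$ is then bounded in $C^\rho$ on $I(z)\cap[-T,T]$. Hence $[-T,T]\subset I(z)$. Thus $\Phi_t$ is a group of Borel bijections of the set $\{z\in\mathcal X:I(z)=\R\}$, which has full measure.

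For an open set $A\subset C^a$, Lemma~\ref{lem:approx} and Fatou's lemma give
\[
\gamma(\Phi_{-t}z\in A)\leq\liminf_N\gamma(\Phi^N_{-t}z\in A).
\]
So \eqref{qq} holds for $\Phi_t$ and open sets. By outer regularity it holds for all Borel sets, and \eqref{transfer} follows as before.
\end{proof}

\section{Convergence of finite-dimensional densities}\label{sec:dens}

\begin{proof}[Proof of Theorem~\ref{th:qi}]
By Proposition~\ref{prop:global}, $\tau\mapsto Q(\Phi_\tau u)$ is almost surely locally integrable. For $|\tau|\leq T$, hypercontractivity and \eqref{transfer} give
\[
\E\big|(Q_N-Q_M)(\Phi^N_\tau u)\big|+\E\big|(Q_M-Q)(\Phi_\tau u)\big|\lesssim_T\|Q_N-Q_M\|_{L^2(\gamma)}+\|Q_M-Q\|_{L^2(\gamma)}.
\]
For fixed $M$, Lemma~\ref{lem:approx} shows that almost surely $Q_M(\Phi_\tau^Nu)\to Q_M(\Phi_\tau u)$, uniformly for $|\tau|\leq T$. Letting $N\to\infty$ and then $M\to\infty$, we conclude that
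\[
f_N(t,u)\longrightarrow f_s(t,u):=\exp\Big(-\int_0^tQ(\Phi_\tau u)\,d\tau\Big)>0
\]
in probability. By \eqref{UI} the sequence is uniformly integrable, so it converges in $L^1(\gamma)$. For bounded continuous $\psi$ on $C^a$, we can therefore pass to the limit in
\[
\int\psi(\Phi^N_{-t}u)\,d\gamma=\int\psi f_N\,d\gamma.
\]
This identifies $f_s$ as the density of $\gamma\circ\Phi_t$.

Now let $s>\frac12$, so that $h=2s$. Let $B_R$ be the ball $\{\|u\|_{H^{\beta/2}}\leq R\}$ in $E_N$, which is invariant under $\Phi^N_t$. The function $m$ increases on $[1,\infty)$. Hence $0\leq W_n-w_n\leq m(K)(1+|n|^\beta)$ for all $n$, and there is $c_K\geq1$ such that
\[
c_K\,e^{-CR^2K^h}\leq\frac{d\nu}{d\gamma}\leq c_K\qquad\text{on }B_R.
\]
Let $A\subset B_R$ have small positive measure, and choose $K$ so that $p=K^{h+\eta}=|\log\gamma(A)|$. Lemma~\ref{lem:almost} gives
\[
\gamma(\Phi_t^NA)\leq e^{CR^2K^h}\big(\gamma(A)^{1/p}+C|t|K^{-\eta}\big)^p\leq\gamma(A)\exp\big(C_{R,t}\,|\log\gamma(A)|^{\frac h{h+\eta}}\big).
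\]
Take $A=B_R\cap\{f_N>\lambda\}$ with $\lambda$ large. The left-hand side is at least $\lambda\gamma(A)$. Therefore $\gamma(A)\leq\exp(-c(\log\lambda)^{1+\eta/h})$. Thus $f_N1_{B_R}(P_Nu)$ is bounded in every $L^q(\gamma)$, $q<\infty$, and the last assertion follows by interpolation.
\end{proof}

\begin{remark}
For $s>\beta/2$, the measures of \cite{GLT} carry the energy cut-off and the weight $\exp(-\|u\|_{H^s}^{2r})$. Their density is therefore $f_s\exp(\|u\|_{H^s}^{2r}-\|\Phi_tu\|_{H^s}^{2r})$. This gives the formula of \cite[Theorem 1.3]{GLT} without the restrictions $s>\frac32$ and $s+\frac\beta2>\frac32$.
\end{remark}

\section{Singular measures for the BBM equation}\label{sec:sing}

We now assume \eqref{H}, $s\neq0$ and $\sigma\leq2-\beta$. The last condition means
\begin{equation}\label{range}
\alpha+\kappa\leq\tfrac12.
\end{equation}
In particular $0<\rho<\frac12$. Until the proof of Theorem~\ref{th:sing} we allow $\beta=1$. We write $u(t)=\Phi_tz=z+v(t)$. In pathwise estimates, the constants may depend on $z$ and on a compact interval of times contained in $I(z)$.

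\subsection{The cubic statistic}
Let $N=N_j:=4^{j+3}$, $j\geq1$, and $S:=S_{N/4}$. We call a multiplier $R$ \emph{localised} if its symbol $r$ is supported in $\{0.9N\leq|\xi|\leq2.1N\}$ and $|r^{(k)}|\lesssim_kN^{-k}$ for all $k$. The kernel of $R$ then has mean zero and is $O(N\langle Ny\rangle^{-10})$, and $\|Rf\|_{L^\infty}\lesssim N^{-a}\|f\|_{C^a}$. The multiplier $N^\kappa LR$ is localised too.

Fix a smooth $\chi\geq0$, supported in $(-\frac1{10},\frac1{10})$, with $\chi(0)>0$. Define
\[
R_1=R_2:=\chi(D_x/N-1),\qquad R_3:=\chi(D_x/N+2),\qquad F_N(u):=R_1u\,R_2u\,R_3u.
\]
For localised $R$ we also set
\[
C_R(u):=R(\wick{u^2})-2\,Su\,Ru,\qquad\Xi_N(u):=\sum_{l=1}^3C_{LR_l}(u)\prod_{k\neq l}R_ku.
\]

The random functions $F_{N_j}(z)$ are independent, and $F_N(z)$ is independent of the modes $|n|\leq N/2$. No two frequencies in the supports of the $R_k$ are opposite, so Wick's theorem gives
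\begin{equation}\label{varF}
\E\widehat{F_N(z)}(n)=0,\qquad\E\big|\widehat{F_N(z)}(n)\big|^2\lesssim N^{2-6\sigma}=N^{-1-6\alpha}.
\end{equation}
By \eqref{range}, the variables $N^{\kappa+4\alpha}\widehat{F_N(z)}(n)$ have bounded variance. The strong law of large numbers shows that almost surely, for every $n$,
\begin{equation}\label{slln}
\frac1J\sum_{j\leq J}N_j^{\kappa+4\alpha}\widehat{F_{N_j}(z)}(n)\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $X_N$ be random trigonometric polynomials of degree $O(N)$ such that $\E|\hat X_N(n)|^2\lesssim N^{-1-2y}$. Let $0<r<\frac12$. Then almost surely, for all $\varphi\in C^r$,
\[
\Big|\int\varphi X_N\Big|\lesssim N^{-y-r+2\e}\|\varphi\|_{C^r}.
\]
\end{lemma}

\begin{proof}
We have $C^r\subset H^{r-\e}$ and $\E\|X_N\|_{H^{\e-r}}^2\lesssim N^{-2(y+r-\e)}$. Apply Chebyshev's inequality and the Borel--Cantelli lemma.
\end{proof}

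\begin{lemma}\label{lem:Xi}
There is a real number $c_0\neq0$ such that $N^{\kappa+4\alpha}\,\E\,\Xi_N(z)(x)\to ic_0$. The expectation does not depend on $x$. The Fourier coefficients of $\Xi_N(z)-\E\,\Xi_N(z)$ have second moments $O(N^{-1-2(\kappa+4\alpha)})$.
\end{lemma}

\begin{proof}
Let $r_l$ be the symbol of $R_l$ and put $\tilde r=i\omega r_l$. The quadratic form $C_{LR_l}$ has symbol
\[
c(k,k')=\tilde r(k+k')-\chi_0(4k/N)\,\tilde r(k')-\chi_0(4k'/N)\,\tilde r(k).
\]
It vanishes unless $|k+k'|\lesssim N\lesssim\max(|k|,|k'|)$. Moreover $c(k,-k)=0$ and
\[
|c(k,k')|\lesssim N^{-\kappa}\min(1,|k|/N,|k'|/N).
\]
As $\frac14<\sigma\leq1$, it follows that
\[
\sum_{k+k'=n}\frac{|c(k,k')|^2}{w_kw_{k'}}\lesssim N^{-2\kappa}N^{1-4\sigma}.
\]

We expand a Fourier coefficient of $\Xi_N(z)$ by Wick's theorem. The part without contractions has second moment $O(N^{2-4\sigma}\cdot N^{-2\kappa}N^{1-4\sigma})$, which is the required bound. A nonzero contraction must pair $k$ or $k'$ with the frequency of one of the two linear factors. After one contraction, say of $k$, there remains a quadratic form in $\hat z(k')\hat z(k'')$. Here $k'+k''$ is fixed, $|k''|\simeq N$, $|k'|\lesssim N$, and the coefficients are $O(N^{1-2\sigma-\kappa}|k'|/N)$. Its variance obeys the same bound.

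Two contractions give the mean. The terms containing $\chi_0$ vanish there, so
\[
\E\,\Xi_N(z)=2i\sum_{n_1+n_2+n_3=0}\frac{r_1(n_1)r_2(n_2)r_3(n_3)}{w_{n_1}w_{n_2}w_{n_3}}\sum_{l=1}^3\omega(n_l)w_{n_l}.
\]
Since $\omega(n)w_n=n|n|^{2s}(1+o(1))$, this is a Riemann sum of order $N^{3+2s-6\sigma}=N^{-\kappa-4\alpha}$. We obtain
\[
c_0=2\iint\chi(\xi_1-1)\chi(\xi_2-1)\chi(2-\xi_1-\xi_2)\,\frac{\xi_1^{1+2s}+\xi_2^{1+2s}-(\xi_1+\xi_2)^{1+2s}}{(\xi_1\xi_2(\xi_1+\xi_2))^{2\sigma}}\,d\xi_1d\xi_2.
\]
The numerator is negative if $s>0$ and positive if $s<0$. Hence $c_0\neq0$.
\end{proof}

\subsection{Freezing the low frequencies}

\begin{lemma}\label{lem:comm}
For localised $R$,
\[
\|C_R(u(t))\|_{L^\infty}\lesssim N^{-2a},\qquad\|C_R(u(t))-C_R(z)\|_{L^\infty}\lesssim N^{-a-\rho}.
\]
\end{lemma}

\begin{proof}
Let $f\in C^{r}$ and $g\in C^{r'}$, with $r,r'<1$ and $r+r'>0$. We claim that
\[
c_R(f,g):=R(fg)-Sf\,Rg-Sg\,Rf=O(N^{-r-r'}).
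\]
Put $S'=S_{N/64}$, $f'=f-S'f$ and $g'=g-S'g$. First, $R(S'f\,S'g)=0$. Second, in $R(f'g')$ only pairs of comparable frequencies $M\gtrsim N$ contribute, which gives $\sum_{M\gtrsim N}M^{-r-r'}$. Third, the commutator $R(S'f\,g')-S'f\,Rg$ involves only frequencies $\simeq N$ of $g$, and is $O(N^{-1}\|\partial_xS'f\|_{L^\infty}N^{-r'})$. Finally, $(S-S')f\,Rg=O(N^{-r-r'})$. The terms with $f$ and $g$ exchanged are treated in the same way. This proves the claim.

The second estimate follows from $C_R(u)-C_R(z)=2c_R(z,v)+c_R(v,v)$. It remains to bound $C_R(z)$. If $a>0$, it equals $c_R(z,z)$. If $a<0$, each of its two terms is $O(N^{-2a})$.
\end{proof}

Define
\[
\Theta_N(t,x):=\int_0^t\big(1+2Su(\tau,x)\big)\,d\tau.
\]
For localised $R$, the equation gives $\partial_\tau Ru=-(1+2Su)LRu-C_{LR}(u)$. Fix $x$, and differentiate $[e^{-\vartheta(\tau)L}Ru(\tau)](x)$ in $\tau$, where $\vartheta(\tau)=\Theta_N(t,x)-\Theta_N(\tau,x)$. We obtain the exact formula
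\begin{equation}\label{freeze}
Ru(t)(x)=\big[e^{-\Theta_N(t,x)L}Rz\big](x)-\int_0^tC_{e^{-\vartheta(\tau)L}LR}(u(\tau))(x)\,d\tau.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sing}]
Let $\beta>1$ and $\delta:=\rho-a=\kappa+\min(a,0)-\e$. We may assume $\delta>4\e$. Then the quantity
\[
\mathcal E_N:=N^{-\kappa-4a-\delta}
\]
is $o(N^{-\kappa-4\alpha})$. We have $N^{-\kappa}|\Theta_N|\lesssim N^{-\kappa}\max(1,N^{-a})\leq N^{-\delta}$. So, for the values of $\vartheta$ occurring in \eqref{freeze}, $e^{-\vartheta L}R-R$ is $N^{-\delta}$ times a localised multiplier. By \eqref{freeze} and Lemma~\ref{lem:comm},
\[
R_lu(t)(x)=\big[e^{-\Theta_N(t,x)L}R_lz\big](x)-t\,C_{LR_l}(z)(x)+O(N^{-\kappa-2a-\delta}).
\]
The first term on the right is $R_lz(x)+O(N^{-a-\delta})$. The second is $O(N^{-\kappa-2a})$, hence $O(N^{-a-\delta})$. Multiplying the three identities, we get
\begin{equation}\label{prod}
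F_N(u(t))(x)=F_N\big(e^{-\Theta_N(t,x)L}z\big)(x)-t\,\Xi_N(z)(x)+O(\mathcal E_N).
\end{equation}

Let $F^{(k)}_N:=\partial_\vartheta^kF_N(e^{-\vartheta L}z)|_{\vartheta=0}$. By Taylor's formula, the first term on the right of \eqref{prod} equals
\[
\sum_{k<k_0}\frac{\Theta_N^k}{k!}F_N^{(k)}+O(N^{-k_0\delta-3a}).
\]
We fix $k_0\geq2$ so large that the remainder is $O(\mathcal E_N)$. As in \eqref{varF}, the Fourier coefficients of $F_N^{(k)}$ have second moments $O(N^{-1-2(k\kappa+3\alpha)})$. By Lemma~\ref{lem:pair}, almost surely
\begin{equation}\label{pairk}
\Big|\int\varphi F_N^{(k)}\Big|\lesssim N^{-k\kappa-3a-r}\|\varphi\|_{C^r}
\end{equation}
for $r=\rho$, and also for $r=a$ if $a>0$.

Let $k\geq2$. If $a>0$, then $\Theta_N^k$ is bounded in $C^a$, and \eqref{pairk} gives $\int\Theta_N^kF_N^{(k)}=O(N^{-2\kappa-4a})$. If $a<0$, then $\Theta_N^kF_N^{(k)}=O(N^{-k(\kappa+a)-3a})$ pointwise. In both cases the contribution is $O(\mathcal E_N)$.

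For $k=1$ write $\Theta_N=t(1+2Sz)+2\int_0^tSv(\tau)\,d\tau$. The last term is bounded in $C^\rho$, so it contributes $O(\mathcal E_N)$ by \eqref{pairk}. Since $Sz$ and $F_N^{(1)}$ are independent,
\[
\E\Big|N^{\kappa+4\alpha}\int(1+2Sz)F_N^{(1)}\Big|^2\lesssim N^{2\alpha-1}\max(1,N^{-2a}).
\]
This is summable in $j$, because $\alpha\leq\frac12-\kappa<\frac12$. So the quantity inside the modulus tends to zero almost surely.

Finally, Lemma~\ref{lem:Xi} and the Borel--Cantelli lemma give $N^{\kappa+4\alpha}\int\Xi_N(z)\to ic_0$ almost surely. None of the exceptional sets above depends on $t$. Thus almost surely, for all $t\in I(z)$,
\[
N^{\kappa+4\alpha}\int F_N(\Phi_tz)=N^{\kappa+4\alpha}\int F_N(z)-ic_0t+o(1).
\]
By \eqref{slln}, the map
\[
\mathfrak t(u):=\limsup_{J\to\infty}\ \operatorname{Re}\Big(\frac i{c_0J}\sum_{j\leq J}N_j^{\kappa+4\alpha}\int F_{N_j}(u)\Big)
\]
has the required property. The measures $\gamma_s^t$ are carried by the disjoint sets $\{\mathfrak t=t\}$.
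\end{proof}

\section{Singular measures for the Benjamin--Ono--BBM equation}\label{sec:bo}

Let $\beta=1$ and $0<s\leq\frac12$. Then $\kappa=0$, $\alpha=s$ and $0<a<\frac12$. We keep the notation of Section~\ref{sec:sing}. The multiplier $L$ no longer gains derivatives, and the high frequencies are rotated by a phase of order one, namely
\[
\Theta(t,x):=\int_0^t\big(1+2u(\tau,x)\big)\,d\tau.
\]
Note that $\Theta_N=S\Theta=\Theta+O(N^{-a})$. Let $z^\pm\in C^a$ be the positive and negative frequency parts of $z$, and set
\[
z_\vartheta:=\hat z(0)+e^{-i\vartheta}z^++e^{i\vartheta}z^-.
\]
For each fixed $\vartheta\in\R$, $z_\vartheta$ has the same law as $z$. The next lemma says that $u$ is controlled by $z^\pm$ in the sense of \cite{Gub}.

\begin{lemma}\label{lem:ctrl}
With $\vartheta=\Theta(t,x)$, we have
\[
u(t,y)-u(t,x)=z_\vartheta(y)-z_\vartheta(x)+O(|x-y|^{2a}).
\]
Consequently $C_R(u(t))(x)=C_R(z_\vartheta)(x)+O(N^{-3a})$ for localised $R$.
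\end{lemma}

\begin{proof}
Fix $x$ and let $d(\tau,y)=u(\tau,y)-u(\tau,x)$. Since $L$ annihilates constants, $\partial_\tau u=-(1+2u(\tau,x))Lu-L(d^2)$. Hence
\[
u(t)=e^{-\vartheta L}z-\int_0^te^{-(\vartheta-\Theta(\tau,x))L}L\big(d(\tau)^2\big)\,d\tau.
\]
As $\omega(n)-\sgn n$ is a symbol of order $-1$, the function $e^{-\vartheta L}z-z_\vartheta$ is Lipschitz.

Let $g_M$ be the image under $\Delta_M$ of the integrand. We have
\[
|d^2(y')-d^2(y)|\lesssim|y'-y|^a\big(|y'-y|+|y-x|\big)^a,
\]
and the kernel of the multiplier applied to $d^2$ has mean zero. Therefore
\[
|g_M(y)|+M^{-1}|g_M'(y)|\lesssim M^{-a}\big(M^{-1}+|y-x|\big)^a.
\]
Since $2a<1$, it follows that
\[
\sum_M|g_M(y)-g_M(x)|\lesssim\sum_M\min(1,M|x-y|)\,M^{-a}\big(M^{-1}+|x-y|\big)^a\lesssim|x-y|^{2a}.
\]
This proves the first claim.

Averaging it against the kernel of $S$, we get
\[
u(t,y)-Su(t,x)=z_\vartheta(y)-Sz_\vartheta(x)+O\big((|x-y|+N^{-1})^{2a}\big).
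\]
Both differences are $O((|x-y|+N^{-1})^a)$. The second claim follows from the identity
\[
C_R(u)(x)=\int k_R(x-y)\big(u(y)-Su(x)\big)^2\,dy,
\]
where $k_R$ is the kernel of $R$.
\end{proof}

Fix $t\neq0$ and define
\[
B(x):=e^{-i\Theta(t,x)},\qquad G(x):=\int_0^te^{i\Theta(\tau,x)}\,d\tau,\qquad\mathcal A_J^n(u):=\frac1J\sum_{j\leq J}N_j^{4\alpha}\int e^{inx}F_{N_j}(u)\,dx.
\]

\begin{proposition}\label{prop:bo}
For each $n\in\Z$, on the event $\{t\in I(z)\}$, we have
\[
\mathcal A_J^n(\Phi_tz)\longrightarrow-ic_0\int e^{inx}B(x)G(x)\,dx
\]
in probability.
\end{proposition}

\begin{proof}
Let $(\iota_1,\iota_2,\iota_3)=(1,1,-1)$. For bounded $\vartheta$, the multiplier $e^{-\vartheta L}R_l-e^{-i\iota_l\vartheta}R_l$ is $N^{-1}$ times a localised one. Thus \eqref{freeze} and Lemmas~\ref{lem:comm} and~\ref{lem:ctrl} give, at each point $x$,
\[
R_lu(t)=e^{-i\iota_l\Theta_N(t,x)}R_lz-\int_0^te^{-i\iota_l(\Theta(t,x)-\Theta(\tau,x))}C_{LR_l}(z_{\Theta(\tau,x)})\,d\tau+O(N^{-3a}).
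\]
We multiply the three identities, using $R_lz_\vartheta=e^{-i\iota_l\vartheta}R_lz$ and $\sum_l\iota_l=1$. Taylor's formula around $S\Theta(t,x)$ shows that $e^{-i\Theta_N(t,x)}=SB(x)+O(N^{-2a})$. We arrive at
\begin{equation}\label{prodbo}
F_N(u(t))(x)=SB(x)\,F_N(z)(x)-B(x)\int_0^te^{i\Theta(\tau,x)}\,\Xi_N(z_{\Theta(\tau,x)})(x)\,d\tau+O(N^{-5a}).
\end{equation}
The error is $o(N^{-4\alpha})$. Let $\varphi(x)=e^{inx}$.

We begin with the second term. Write $\Xi_N(z_\vartheta)=\sum_{|k|\leq4}e^{ik\vartheta}\,\Xi_{N,k}$, where
\[
\Xi_{N,k}=\frac1{2\pi}\int_0^{2\pi}e^{-ik\vartheta}\,\Xi_N(z_\vartheta)\,d\vartheta.
\]
Since $z_\vartheta$ has law $\gamma$, we have $\E\,\Xi_{N,0}=\E\,\Xi_N(z)$ and $\E\,\Xi_{N,k}=0$ for $k\neq0$. For the same reason, each $\Xi_{N,k}$ obeys the variance bound of Lemma~\ref{lem:Xi}. The functions $\varphi Be^{i(k+1)\Theta(\tau)}$ are bounded in $C^a$, so Lemma~\ref{lem:pair} applies with $r=a$. It shows that the second term of \eqref{prodbo}, multiplied by $N^{4\alpha}\varphi$ and integrated, converges almost surely to $-ic_0\int\varphi BG$.

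It remains to show that the Ces\`aro means of $N^{4\alpha}\int SB\,\varphi F_N(z)$ tend to zero in probability. Fix a dyadic $M_0$. For large $N$ write
\[
SB=S_{M_0}B+\sum_{M_0<M\leq N/4}\Delta_MB.
\]
The function $S_{M_0}B$ is a trigonometric polynomial which does not depend on $N$. By \eqref{slln}, its contribution tends to zero almost surely.

By Lemma~\ref{lem:ctrl},
\[
B(y)-B(x)=\sum_\pm B_\pm(x)\big(z^\pm(y)-z^\pm(x)\big)+O(|x-y|^{2a}),
\]
where $B_\pm=-2iB\int_0^te^{\mp i\Theta(\tau)}d\tau\in C^a$. Hence $\Delta_MB=\sum_\pm B_\pm\Delta_Mz^\pm+O(M^{-2a})$. Put $F^M=P_{2M}(\varphi F_N(z))$. Then
\[
\Big|\int\Delta_MB\,\varphi F_N(z)\Big|=\Big|\int\Delta_MB\,F^M\Big|\leq C(z,t)\,X_{M,N},
\]
where
\[
X_{M,N}:=M^{-2a}\|F^M\|_{L^2}+\sum_\pm\|\Delta_Mz^\pm\,F^M\|_{H^{\e-a}}.
\]
For $M\leq N/4$ the functions $\Delta_Mz^\pm$ and $F^M$ are independent. By \eqref{varF}, their product has $O(M)$ Fourier coefficients, each with second moment $O(M^{-2\alpha}N^{-1-6\alpha})$. It follows that $\E X_{M,N}\lesssim M^{\frac12-2a}N^{-\frac12-3\alpha}$. Since $\alpha\leq\frac12$ and $M\leq N$,
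\[
N^{4\alpha}\sum_{M_0<M\leq N/4}\E X_{M,N}\lesssim\sum_{M>M_0}M^{\alpha-2a}\lesssim M_0^{-\alpha+2\e},
\]
uniformly in $N$. We conclude by letting $J\to\infty$ and then $M_0\to\infty$.
\end{proof}

The integral defining $G$ can vanish for particular data, for instance for $z=0$ and $t=2\pi$. This has probability zero.

\begin{lemma}\label{lem:nonzero}
For each $t\neq0$, we have $G(0)\neq0$ almost surely on $\{t\in I(z)\}$.
\end{lemma}

\begin{proof}
The equation is an ODE in $C^a$ with a polynomial vector field. Hence the set $\mathcal O=\{z\in C^a:t\in I(z)\}$ is open, and $g(z):=\operatorname{Re}G(0)$ is real analytic on it.

The function $U=1+2u$ solves $\partial_\tau U=-\frac12L(U^2)$, and so does $\lambda U(\lambda\tau)$. Taking $\lambda\in[0,1]$, we see that $\mathcal O$ is star-shaped with respect to the constant function $-\frac12$. At that point $\Theta=0$ and $g=t\neq0$. Thus $\mathcal O$ is connected, and $g$ does not vanish identically on any nonempty open subset.

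The trigonometric polynomials are dense in $C^a$. Therefore, at each zero of $g$, some iterated derivative of $g$ along the real Fourier basis is nonzero. Choosing one of minimal order, we cover $\{g=0\}$ by countably many sets of the form $\{\tilde g=0,\ \partial_e\tilde g\neq0\}$, where $\tilde g$ is smooth and $e$ is a basis vector. Such a set meets each line parallel to $e$ in a countable set. By Fubini's theorem it has $\gamma$-measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bo}]
Choose a subsequence of $J$ along which the convergence in Proposition~\ref{prop:bo} is almost sure for all $n$. Let $\Sigma$ be the set of $u$ such that $\mathcal A_J^n(u)\to0$ along this subsequence, for all $n$. By \eqref{slln}, $\gamma(\Sigma)=1$. By Lemma~\ref{lem:nonzero}, the continuous function $BG$ is almost surely not identically zero on the event $\{t\in I(z)\}$. It then has a nonzero Fourier coefficient, so $\Phi_tz\notin\Sigma$. Thus $\gamma_s^t(\Sigma)=0$.

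For mean-zero data, only Lemma~\ref{lem:nonzero} has to be replaced. For each $z$, the function $t\mapsto\operatorname{Re}G(0)$ is real analytic on $I(z)$ and has derivative $1$ at $t=0$. Fix a rational $T$. On the event $\{T\in I(z)\}$, this function has finitely many zeros between $0$ and $T$. Hence at most countably many such $t$ are zeros with positive probability on that event. Taking the union over $T$ gives the countable set of exceptional times.
\end{proof}

\end{document}
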